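\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\an}{\operatorname{an}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\sprod}[2]{\left\langle#1,#2\right\rangle}

\begin{document}

\begin{abstract}
We prove that a $p$-adic symmetric space $G/H$ carries no tempered
representation unless some nilpotent element of its tangent space has
anisotropic centralizer in $H$. For general linear, symplectic and
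special orthogonal groups we prove the converse, and so determine all
of their symmetric spaces that carry a tempered representation.
\end{abstract}

\title{Disjointness of tempered and distinguished representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}\label{intro}
This work is concerned with the question of which $p$-adic symmetric
spaces carry a tempered representation. We give a necessary condition
that is valid for every reductive group, and we answer the question
completely for $GL_n$, $Sp(V)$ and $SO(V)$.

The statements require some notation. Let $F$ be a finite extension of
$\mathbb{Q}_p$, let $G$ be a connected reductive group over $F$ and let
$\theta$ be an involution of $G$ defined over $F$. Let $H$ be the
identity component of $G^\theta$. We use the same letter for an
algebraic group and for its group of $F$-points. A representation $\pi$
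of $G$ is \emph{$H$-distinguished} if $\Hom_H(\pi,1)\ne0$. Write
$\fg=\fh\oplus\fq$ for the decomposition of the Lie algebra into the
$+1$ and $-1$ eigenspaces of $\theta$. We call $X\in\fq$
\emph{anisotropic} if every $F$-split torus of $H$ that fixes $X$ is
central in $G$. Our first result is the following.

\begin{theorem}\label{thm: general}
If $G$ has an irreducible, tempered, $H$-distinguished representation,
then $\fq$ contains an anisotropic nilpotent element.
\end{theorem}

Here $0$ counts as a nilpotent element. For the classical groups the
answer is most delicate for the pair
\begin{equation}\label{eq: grass}
    (SO(V_1\perp V_2),\,SO(V_1)\times SO(V_2)),
\end{equation}
where $V_1$ and $V_2$ are non-degenerate quadratic spaces of dimensions
$1\le n_1\le n_2$. Let $[V]$ be the class of $V$ in the Witt group of
$F$, let $\an(u)$ be the dimension of the anisotropic space in a class
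$u$, and let $\delta$ be the unique class with $\an(\delta)=4$. When
$d=n_2-n_1\ge3$ write $d=4s+r$ with $1\le r\le4$ and set
\[
    x=n_1-\Big\lfloor\frac{(d-2)^2}{8}\Big\rfloor,\qquad
    u_1=[V_{s+1}]+\lceil s/2\rceil\,\delta,\qquad
    u_2=[V_s]+\lfloor s/2\rfloor\,\delta,
\]
where the index of $V$ is read modulo $2$. Consider the condition
\begin{equation}\label{eq: condition}
    \an(u_1)\le x\quad\text{and}\quad|\an(u_2)-r|\le x.
\end{equation}

\begin{theorem}\label{thm: classical}
Let $G$ be $GL_n$ with $n\ge2$, $Sp(V)$, or $SO(V)$ with $\dim V\ge3$,
and let $\theta$ be a non-trivial involution of $G$. The following are
equivalent:
\begin{enumerate}
\item $G$ has an irreducible, tempered, $H$-distinguished
representation;
\item $\fq$ contains an anisotropic nilpotent element;
\item $(G,H)$ is none of the following pairs:
\begin{enumerate}
\item[(a)] $(GL_{2k},Sp_{2k})$;
\item[(b)] $(GL_{k+l},GL_k\times GL_l)$ with $l\ge k+2$;
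\item[(c)] $(Sp_{2k+2l},Sp_{2k}\times Sp_{2l})$;
\item[(d)] $(SO_{k,k},GL_k)$;
\item[(e)] $(SO_{2,2},U_{1,1})$;
\item[(f)] a pair \eqref{eq: grass} with $d\ge3$ for which
\eqref{eq: condition} fails.
\end{enumerate}
\end{enumerate}
\end{theorem}

Both left hand sides in \eqref{eq: condition} are at most $4$ and have
the parity of $x$. The quadratic forms therefore matter only when
$0\le x\le2$. Together with the construction in \S\ref{sec: induction}
this gives the following.

\begin{corollary}\label{cor: threshold}
For the pair \eqref{eq: grass} with $d\ge3$, no tempered representation
is $H$-distinguished if $x<0$, and some tempered representation is
$H$-distinguished if $x\ge3$. It can be chosen supercuspidal if
$x\ge5$, and also if $x=0$ and \eqref{eq: condition} holds.
\end{corollary}

The prototype for Theorem \ref{thm: general} is the disjointness of
Whittaker and symplectic models, proved by Heumos and Rallis \cite{HR}
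and extended to all Klyachko models by Offen and Sayag \cite{OS}. Ash,
Ginzburg and Rallis \cite{AGR} found several families of pairs whose
cuspidal periods vanish. Prasad \cite{Pra} showed that a generic
representation can be distinguished only if $\theta$ is quasi-split,
and raised the corresponding question for tempered representations.
His theorem covers cases (a) and (b), since tempered representations of
$GL_n$ are generic. For real groups, Gourevitch and Sayag \cite{GS}
proved in many cases that a distinguished tempered representation
exists only if a distinguished generic one does. Over a $p$-adic field
the question has been studied for individual pairs, for example in
\cite{DP,MO,Ver}. Corollary \ref{cor: threshold} shows how far apart
the two questions are in this setting: for the pair \eqref{eq: grass}
a generic representation requires $d\le2$, while supercuspidal ones
persist until $d$ is about $\sqrt{8n_1}$. The question whether
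\emph{all} of $L^2(G/H)$ is tempered is a different one; see
\cite{BK,GO}.

Our proof of Theorem \ref{thm: general} resembles in outline the scheme
that Offen and Sayag use for disjointness. An invariant functional gives rise to an
invariant distribution, and the orbits that might support it are
excluded one at a time, by finding in each stabilizer an element whose
action is subject to two incompatible constraints. In \cite{OS} the
orbits are double cosets and the constraints are two characters. Here
the orbits are the nilpotent $H$-orbits that support the Fourier
transform of the distribution, and the element lies in a split torus.
Invariance prescribes an eigenvalue for it, and temperedness forbids
that eigenvalue. The Fourier transform is supplied by the germ
expansion of Rader and Rallis \cite{RR}. The compact subgroups that we
use are modelled on those of M{\oe}glin and Waldspurger \cite{MW}. The
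idea of testing temperedness on a torus in the centralizer of a
nilpotent element comes from M{\oe}glin's work on wave front sets for
classical groups \cite{Moe}.

\begin{remark}
Theorem \ref{thm: general} applies equally to unitary, quaternionic and
exceptional groups. We claim its converse only for the groups in
Theorem \ref{thm: classical}. There is no restriction on $p$, and the
endoscopic classification is not used.
\end{remark}

The plan of the paper is this. Notation is fixed in \S\ref{notation}.
In \S\ref{sec: reduction} we reduce Theorem \ref{thm: general} to a
formula for certain matrix coefficients, which we prove in
\S\ref{sec: orbits}. The condition on nilpotent elements is made
explicit for the classical pairs in \S\ref{sec: explicit}. The required
tempered representations are constructed in \S\ref{sec: existence}.

\section{Notation}\label{notation}
Let $\fo$ be the ring of integers of $F$, $\varpi$ a uniformizer, $q$
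the cardinality of the residue field and $\psi$ a character of $F$ of
conductor $\fo$. Fix a non-degenerate symmetric bilinear form $B$ on
$\fg$, invariant under $G$ and $\theta$. For a lattice $L\subseteq\fq$
let
\[
    L^*=\{Y\in\fq:B(Y,L)\subseteq\fo\}.
\]
The Fourier transform on $\fq$ is
$\hat f(\xi)=\int_\fq f(Y)\psi(B(\xi,Y))\,dY$. Centralizers of $X$ are
denoted by $G_X$ and $\fg_X$.

The exponential map is defined on an $\Ad(G)$-invariant neighborhood of
$0$. If $\Lambda\subseteq\fg$ is a lattice and $n$ is large, then
$\exp(\varpi^n\Lambda)$ is a compact open subgroup of $G$. If moreover
$\Lambda=\oplus_i\Lambda_i$, then multiplication is a measure
preserving bijection from $\prod_i\exp(\varpi^n\Lambda_i)$ onto
$\exp(\varpi^n\Lambda)$. We write $O(\varpi^{k})$ for an element of
$\varpi^{k}\Lambda_0$, where $\Lambda_0$ is a lattice independent of
$n$.

Representations are smooth. If $\pi$ is irreducible and unitary, we
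embed it in the space $\pi^{-\infty}$ of all conjugate-linear forms on
$\pi$. For a character $\chi$ of a compact subgroup $K$ let
\[
    e_{K,\chi}=\int_K\chi(k)^{-1}\pi(k)\,dk,
\]
where $K$ has volume one. If $K$ is open then $e_{K,\chi}$ maps
$\pi^{-\infty}$ into $\pi$.

Let $\gamma$ be a cocharacter of $H$ defined over $F$. For a
$\gamma$-stable subspace $W\subseteq\fg$, let $w_\gamma(W)$ be the sum
of the positive weights of $\gamma$ on $W$, counted with multiplicity.

We will use the following hereditary property
\cite[Theorem 2.8]{BD}, \cite[\S7]{Off}. Let $P$ be a parabolic
subgroup opposite to $\theta(P)$ and let $M=P\cap\theta(P)$. If $\tau$
is an $(M\cap H)$-distinguished representation of $M$ of finite length,
then the normalized induced representation $\Ind_P^G\tau$ is
$H$-distinguished. When $\tau$ is a direct sum of irreducible tempered
representations, so is $\Ind_P^G\tau$, and one of its summands is then
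$H$-distinguished.

\section{Reduction to matrix coefficients}\label{sec: reduction}
We will deduce Theorem \ref{thm: general} from a statement about all
unitary representations.

\begin{proposition}\label{prop: coefficient}
Assume that $G$ is semisimple and simply connected, and let $\pi$ be an
irreducible, unitary, $H$-distinguished representation. There is a
nilpotent element $X\in\fq$ with the following property. For every
cocharacter $\gamma$ of $H$ over $F$ that fixes $X$ there is a non-zero
$v\in\pi$ such that
\begin{equation}\label{eq: coefficient}
    \sprod{\pi(\gamma(\varpi)^m)v}{v}
    =q^{-m\,w_\gamma([\fh,X])}\sprod vv,\qquad m\ge0.
\end{equation}
\end{proposition}

\subsection{Proposition \ref{prop: coefficient} implies Theorem
\ref{thm: general}}\label{subsec: prop to thm}
Let $\pi$ be irreducible, tempered and $H$-distinguished. The
involution $\theta$ lifts to the simply connected cover $G_{sc}$ of the
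derived group. Its fixed group there is connected, by Steinberg's
theorem, and so maps into $H$. The pullback of $\pi$ to $G_{sc}$ is a
finite direct sum of irreducible tempered representations, one of which
is distinguished. Passing to $G_{sc}$ changes neither the nilpotent
elements of $\fq$ nor the property of being anisotropic. We may
therefore assume that $G=G_{sc}$.

Let $X$ be as in Proposition \ref{prop: coefficient}, and suppose that
a non-trivial cocharacter $\gamma$ of $H$ over $F$ fixes $X$. Since
$\fg/\fg_X\simeq[\fh,X]\oplus[\fq,X]$, we have
\begin{equation}\label{eq: weights}
    w_\gamma(\fg)=w_\gamma(\fg_X)+w_\gamma([\fh,X])+w_\gamma([\fq,X]).
\end{equation}
The sum of the positive weight spaces of $\fg$ is non-zero and is
stable under the nilpotent operator $\ad X$. It therefore meets
$\fg_X$, and $w_\gamma(\fg_X)>0$.

The form $B(X,[\cdot,\cdot])$ is a perfect $\gamma$-invariant pairing
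between $\fh/\fh_X\simeq[\fh,X]$ and $\fq/\fq_X\simeq[\fq,X]$.
Replacing $\gamma$ by $\gamma^{-1}$ thus interchanges the last two
terms of \eqref{eq: weights}. We may assume that
$w_\gamma([\fh,X])\le w_\gamma([\fq,X])$, and then
\begin{equation}\label{eq: strict}
    w_\gamma([\fh,X])<\tfrac12w_\gamma(\fg).
\end{equation}

On the other hand, the matrix coefficients of a tempered representation
are bounded by a multiple of Harish-Chandra's function $\Xi$. By the
standard estimate for $\Xi$ \cite[\S II.1, \S III.2]{Wal}, there are
constants $C$ and $c$ such that
\[
    |\sprod{\pi(\gamma(\varpi)^m)v}{v}|\le
    C(1+m)^c\,q^{-m\,w_\gamma(\fg)/2},\qquad m\ge0.
\]
This is incompatible with \eqref{eq: coefficient} and
\eqref{eq: strict}. Hence $X$ is anisotropic.

\section{Invariant distributions and nilpotent
$H$-orbits}\label{sec: orbits}
In this section we prove Proposition \ref{prop: coefficient}. We keep
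its assumptions and fix a non-zero $H$-invariant element
$\lambda\in\pi^{-\infty}$.

\subsection{The distribution attached to $\lambda$}
The map $Y\mapsto\exp(Y)H$ is a chart of $G/H$ near $0\in\fq$. For
$f\in C_c^\infty(\fq)$ supported near $0$, the integral
\[
    u(f)=\int_\fq f(Y)\,\pi(\exp Y)\lambda\ dY
\]
therefore lies in $\pi$. The distribution
$f\mapsto\sprod{u(f)}{\lambda}$ is the spherical character of
$(\pi,\lambda)$, written in this chart. The germ expansion of Rader and
Rallis \cite[Theorem 7.11]{RR} provides an $H$-invariant distribution
$T$ on $\fq$, supported on the nilpotent cone, such that
\[
    \sprod{u(f)}{\lambda}=T(\hat f)
\]
for all $f$ supported in a sufficiently small neighborhood of $0$.

Suppose that $\hat f$ is the characteristic function of a compact open
set $\Omega\subseteq\fq$. We then write $v(\Omega)=u(f)$ and
$T(\Omega)=T(\hat f)$. The vector $v(\Omega)$ is additive in $\Omega$,
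and
\begin{equation}\label{eq: equivariance}
    \pi(h)v(\Omega)=v(\Ad(h)\Omega),\qquad h\in H.
\end{equation}

\begin{lemma}\label{lemma: box}
Let $X,\ell\in\fq$, and let $L\subseteq\fq$ and $A\subseteq\fh$ be
lattices with $[A,X]\subseteq L$. For large $n$ set
\[
    \xi=\varpi^{-2n}X+\varpi^{-n}\ell,\qquad
    \Omega=\xi+\varpi^{-n}L,\qquad K=\exp(\varpi^n(L^*\oplus A)).
\]
Then
\[
    \chi(\exp(Y)h)=\psi(B(\xi,Y)),\qquad
    Y\in\varpi^nL^*,\ h\in\exp(\varpi^nA),
\]
defines a character of $K$, and
\[
    v(\Omega)=e_{K,\chi}\lambda,\qquad \|v(\Omega)\|^2=T(\Omega).
\]
In particular, $v(\Omega)=0$ if $\Omega$ does not meet $\supp T$.
\end{lemma}

\begin{proof}
Let $Y_1,Y_2\in\varpi^nL^*$ and write
$\exp(Y_1)\exp(Y_2)=\exp(Y_3)h$ as in the statement. Applying
$g\mapsto g\theta(g)^{-1}$ gives
\[
    \exp(2Y_3)=\exp(Y_1)\exp(2Y_2)\exp(Y_1).
\]
The Campbell--Hausdorff series of the right hand side has no quadratic
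term, so $Y_3=Y_1+Y_2+O(\varpi^{3n})$. Next, for $Z\in\varpi^nA$ and
$Y\in\varpi^nL^*$ we have
\[
    \Ad(\exp Z)Y=Y+[Z,Y]+O(\varpi^{3n}).
\]
Here $B(\xi,[Z,Y])=-B([Z,\xi],Y)$ lies in $\fo$, because
$[Z,\xi]\in\varpi^{-n}L$ for large $n$. The terms $O(\varpi^{3n})$ also
pair with $\xi$ into $\fo$. It follows that $\chi$ is a character.

The function whose Fourier transform is the characteristic function of
$\Omega$ is $\psi(-B(\xi,\cdot))$ times the characteristic function of
$\varpi^nL^*$, divided by the volume of $\varpi^nL^*$. Since $\lambda$
is $H$-invariant, this gives $v(\Omega)=e_{K,\chi}\lambda$. Finally,
$e_{K,\chi}$ is a self-adjoint idempotent, so
$\|v(\Omega)\|^2=\sprod{v(\Omega)}{\lambda}=T(\Omega)$.
\end{proof}

\subsection{The choice of an orbit}
Take $X=\ell=0$ in Lemma \ref{lemma: box}. For large $n$ the
$K$-average of $\lambda$ is non-zero, and therefore $T\ne0$.

There are finitely many nilpotent $H$-orbits in $\fq$, and they are
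locally closed. Every non-zero nilpotent element of $\fq$ belongs to an
$\mathfrak{sl}_2$-triple whose semisimple element lies in $\fh$ and
whose third element lies in $\fq$ \cite[\S7.1]{AG}. Hence each
nilpotent orbit is stable under multiplication by $\varpi^{\pm2}$, and
so is $\supp T$.

Choose an orbit $\orb$ that is open in $\supp T$, and let $X\in\orb$.
We show that $X$ has the property in Proposition
\ref{prop: coefficient}. On the complement of
$\supp T\setminus\orb$, the distribution $T$ is a non-zero invariant
distribution on the single orbit $\orb$. It is therefore a non-zero
multiple of a positive invariant measure. Consequently, for every
lattice $L$ and all large $n$, the set
$\Omega=\varpi^{-2n}(X+\varpi^nL)$ satisfies
\begin{equation}\label{eq: nonzero}
    \Omega\cap\supp T\subseteq\orb\qquad\text{and}\qquad
    T(\Omega)\ne0.
\end{equation}

\subsection{The action of the stabilizer}
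Let $\gamma$ fix $X$ and set $z=\gamma(\varpi)$. Call a lattice
\emph{graded} if it is the sum of its intersections with the weight
spaces of $\gamma$. Choose a graded lattice $L\subseteq\fq$, and then a
graded lattice $A\subseteq\fh$ such that
\[
    [A,X]=L\cap[\fh,X].
\]
Take $n$ large, and let $K$, $\chi$ and $\Omega$ be as in Lemma
\ref{lemma: box} with $\ell=0$. Set
\[
    e=e_{K,\chi},\qquad v=v(\Omega)=e\lambda,\qquad
    N=q^{w_\gamma([\fh,X])}.
\]
By \eqref{eq: nonzero} and Lemma \ref{lemma: box} we have $v\ne0$.

\begin{lemma}\label{lemma: eigenvector}
We have $e\,\pi(z)v=N^{-1}v$.
\end{lemma}

\begin{proof}
Let $L'=L\cap\Ad(z)L$. Since $L$ is graded,
\[
    \big[L\cap[\fh,X]:L'\cap[\fh,X]\big]=N.
\]
For $\ell\in L+\Ad(z)L$ put
\[
    \Omega_\ell=\varpi^{-2n}X+\varpi^{-n}(\ell+L').
\]
There are finitely many such sets. Lemma \ref{lemma: box} applies to
all of them once $n$ is large, with $L'$ in place of $L$ and with any
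lattice $A'\subseteq A$ such that $[A',X]\subseteq L'$.

First we compute $e\,v(\Omega_0)$. The set $\Omega$ is the disjoint
union of the $\Omega_\ell$ with $\ell\in L/L'$. By Lemma
\ref{lemma: box} and \eqref{eq: nonzero}, $v(\Omega_\ell)=0$ unless
$\Omega_\ell$ meets $\orb$. The orbit $\orb$ is a submanifold of $\fq$
with tangent space $[\fh,X]$ at $X$. Thus, if $\ell\in L$ and
$X+\varpi^n\ell\in\orb$, then $\ell\in[\fh,X]+O(\varpi^n)$. For large
$n$ this gives
\[
    \ell\in([\fh,X]+L')\cap L=[A,X]+L'.
\]
So only the $N$ classes represented by elements $\ell=[Z,X]$ with
$Z\in A$ can contribute. For such $\ell$ we have
$\Omega_\ell=\Ad(\exp\varpi^nZ)\Omega_0$. By \eqref{eq: equivariance},
\[
    v=\sum_{i=1}^N\pi(k_i)v(\Omega_0)\qquad\text{with }
    k_i\in\exp(\varpi^nA).
\]
Since $\chi(k_i)=1$, applying $e$ yields
\begin{equation}\label{eq: first}
    v=N\,e\,v(\Omega_0).
\end{equation}

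Next, $z$ lies in $H$ and fixes $X$, so \eqref{eq: equivariance} gives
\begin{equation}\label{eq: second}
    \pi(z)v=v(\Ad(z)\Omega)=\sum_{\ell\in\Ad(z)L/L'}v(\Omega_\ell).
\end{equation}
Let $\ell\in\Ad(z)L$ be outside $L'$. Then $\ell\notin L$, and there is
$Y\in\varpi^nL^*$ with $\psi(\varpi^{-n}B(\ell,Y))\ne1$. Put
$k=\exp Y\in K$. As $L^*\subseteq(L')^*$, Lemma \ref{lemma: box} shows
that $k$ acts on $v(\Omega_\ell)$ by the scalar
$\chi(k)\psi(\varpi^{-n}B(\ell,Y))$. But $e\,\pi(k)=\chi(k)e$. The two
scalars differ, and hence $e\,v(\Omega_\ell)=0$. Thus
\eqref{eq: second} gives $e\,\pi(z)v=e\,v(\Omega_0)$, and the lemma
follows from \eqref{eq: first}.
\end{proof}

The decomposition of the graded lattice $L^*\oplus A$ into positive,
zero and negative weights gives an Iwahori factorization $K=K^+K^0K^-$.
The element $z$ centralizes $K^0$, and
\[
    zK^+z^{-1}\subseteq K^+,\qquad z^{-1}K^-z\subseteq K^-.
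\]
The character $\chi$ is trivial on $K^\pm$. Indeed, if
$k=\exp(Y)h\in K^+$, then $\exp(2Y)=k\theta(k)^{-1}$, so $Y$ is a sum
of vectors of positive weight and is orthogonal to $X$. The same holds
for $K^-$.

Write $e=e^+e^0e^-$ accordingly. In the product
$e\,\pi(z^m)\,e^+e^0e^-\,\pi(z)\,e$ we may move $e^+e^0$ to the left of
$\pi(z^m)$ and $e^-$ to the right of $\pi(z)$, where they are absorbed
by $e$. Hence
\[
    e\,\pi(z^m)\,e\,\pi(z)\,e=e\,\pi(z^{m+1})\,e,\qquad m\ge0.
\]
Lemma \ref{lemma: eigenvector} now gives $e\,\pi(z^m)v=N^{-m}v$. Taking
the inner product with $v=ev$ we obtain \eqref{eq: coefficient}. This
proves Proposition \ref{prop: coefficient}.

\section{The condition on nilpotent orbits made
explicit}\label{sec: explicit}
We recall the involutions of the groups in Theorem
\ref{thm: classical}. Let $E$ stand for a quadratic extension of $F$.
For $G=GL_n$, the group $H$ is one of
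\[
    GL_k\times GL_l,\qquad GL_{n/2}(E),\qquad SO(V),\qquad Sp_n.
\]
For $G=Sp(V)$ or $SO(V)$, the involution $\theta$ is conjugation by a
similitude $\epsilon$ with $\epsilon^2=a\in F^\times$. We may assume
that $a$ is $1$ or a non-square. The similitude factor is $\mu=\pm a$.
With $E=F(\sqrt a)$, the possibilities for $H$ are as follows.
\[
\begin{array}{c|cccc}
 & a=\mu=1 & a=-\mu=1 & \mu=a\ne1 & -\mu=a\ne1\\ \hline
Sp(V) & Sp(V_1)\times Sp(V_2) & GL_k & Sp_{2k}(E) & U_k\\
SO(V) & SO(V_1)\times SO(V_2) & GL_k & SO_k(E) & U_k
\end{array}
\]

We also recall some facts about quadratic forms over $F$. The function
$\an$ is subadditive and even, and $2\delta=0$. Every anisotropic space
embeds in the anisotropic space of dimension $4$. It follows that
$\an(u+\delta)=4-\an(u)$ for every class $u$.

\begin{proposition}\label{prop: explicit}
For the pairs \textup{(a)--(f)} of Theorem \ref{thm: classical}, no
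nilpotent element of $\fq$ is anisotropic.
\end{proposition}

\subsection{The pairs (a)--(e)}
Let $X\in\fq$ be nilpotent.

In case (a), $X$ is a self-adjoint operator on a symplectic space. This
space is the direct sum of two $X$-stable Lagrangian subspaces
\cite{GG}. The torus acting on them by $t$ and $t^{-1}$ fixes $X$.

In case (b), $X$ interchanges the two summands of $F^k\oplus F^l$. The
space is then a direct sum of Jordan chains whose members lie
alternately in the two summands. There are at least two chains, because
$l\ge k+2$. The scalars on one chain form a non-central split torus
that fixes $X$.

In case (e), $H$ contains one of the two normal subgroups $SL_2$ of
$G$, and this subgroup acts trivially on $\fq$.

In cases (c), (d) and (f) we have $\epsilon^2=1$. Complete $X$ to an
$\mathfrak{sl}_2$-triple as in \S\ref{sec: orbits} (the zero triple if
$X=0$), and write
\[
    V=\bigoplus_{m\ge1}M_m\otimes S_m,
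\]
where $S_m$ is the irreducible representation of dimension $m$. Its
invariant form is symmetric for odd $m$ and alternating for even $m$.
The form on $V$ then determines a non-degenerate form on each $M_m$.

Let $\tau_m$ act on the successive weight vectors of $S_m$ by
$1,-1,1,\dots$. It multiplies the form on $S_m$ by $(-1)^{m-1}$. We
have $\epsilon=\oplus_m\,\epsilon_m\otimes\tau_m$, where $\epsilon_m$
is an involution of $M_m$ with similitude factor $(-1)^{m-1}\mu$. The
isometries of $M_m$ that commute with $\epsilon_m$ fix $X$ and commute
with $\theta$. They form
\begin{itemize}
\item a general linear group, if the factor is $-1$;
\item a product of two symplectic groups, if the factor is $1$ and
$M_m$ is symplectic;
\item a product of two orthogonal groups, if the factor is $1$ and
$M_m$ is orthogonal.
\end{itemize}
If $M_m\ne0$, the first two groups contain a non-trivial split torus.
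The third possibility does not occur in cases (c) and (d). Since $G$ is
semisimple, these two cases are settled.

\subsection{The pair (f)}
Assume that $X$ is anisotropic. We show that \eqref{eq: condition}
holds. By the above, $M_m=0$ for even $m$, and
$M_{2j+1}=A_j\perp B_j$ with $A_j$ and $B_j$ anisotropic. Here $A_j$
(resp. $B_j$) is the eigenspace for which the extreme weight vectors
lie in $V_1$ (resp. $V_2$). Let $a_j=\dim A_j$ and $b_j=\dim B_j$, for
$j\ge0$. Then
\[
    n_1=\sum_j\big((j+1)a_j+jb_j\big),\qquad d=\sum_j(b_j-a_j).
\]
Normalize the form on $S_{2j+1}$ so that a vector of weight zero has
norm $1$. The non-zero weights contribute only hyperbolic planes, so
\[
    [V_i]=\sum_{j\equiv i}[B_j]+\sum_{j\not\equiv i}[A_j].
\]
All congruences here and below are modulo $2$.

Set $\beta_j=[B_j]+\delta$ for $j<s$ and $\beta_j=[B_j]$ for $j\ge s$,
and let $c_j=\an(\beta_j)$. Thus $c_j=4-b_j$ for $j<s$ and $c_j=b_j$
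for $j\ge s$. Among $0,\dots,s-1$ there are $\lfloor s/2\rfloor$
integers congruent to $s$. Hence
\begin{equation}\label{eq: u}
    u_1=\sum_{j\not\equiv s}\beta_j+\sum_{j\equiv s}[A_j],\qquad
    u_2=\sum_{j\equiv s}\beta_j+\sum_{j\not\equiv s}[A_j].
\end{equation}
Since $(d-2)^2=8\big(sd-2s(s+1)\big)+(r-2)^2$ and $(r-2)^2<8$, we have
\begin{equation}\label{eq: x}
    x=n_1-sd+2s(s+1).
\end{equation}
Substituting the formulas for $n_1$ and $d$ gives
\begin{equation}\label{eq: xr}
    x=\sum_j|j-s|\,c_j+\sum_j(j+s+1)a_j,\qquad
    r=\sum_{j\ge s}c_j-\sum_{j<s}c_j-\sum_ja_j.
\end{equation}
The inequality $\an(u_1)\le x$ follows at once from \eqref{eq: u} and
\eqref{eq: xr}. They also give
\begin{align*}
    |\an(u_2)-r|&\le|\an(u_2)-c_s|+|c_s-r|\\
    &\le\Big(\sum_{j\equiv s,\ j\ne s}c_j+\sum_{j\not\equiv s}a_j\Big)
    +\Big(\sum_{j\ne s}c_j+\sum_ja_j\Big).
\end{align*}
A term $c_j$ that is counted twice has $|j-s|\ge2$, and a term $a_j$
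that is counted twice has $j+s+1\ge2$. The last expression is therefore
at most $x$. This proves \eqref{eq: condition}, and with it Proposition
\ref{prop: explicit}.

\section{Construction of tempered distinguished
representations}\label{sec: existence}
It remains to prove the following.

\begin{proposition}\label{prop: existence}
Let $(G,H)$ be as in Theorem \ref{thm: classical} and not one of the
pairs \textup{(a)--(f)}. Then $G$ has an irreducible, tempered,
$H$-distinguished representation.
\end{proposition}

\subsection{Two lemmas on semisimple elements}
The first lemma adapts an argument of Beuzart-Plessis \cite{BP}. For
tame supercuspidal representations much finer results are proved in
\cite{HM}. In this lemma $G$ may be any connected reductive group, or a
full orthogonal group other than $O_{1,1}$. Let $A_0$ be the group of
elements $\gamma(\varpi)$, where $\gamma$ runs over the central
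cocharacters of $G$ defined over $F$.

\begin{lemma}\label{lemma: cuspidal}
Let $H'$ be an open subgroup of $G^\theta$ and let $\eta$ be a smooth
character of $H'$ that is trivial on $A_0\cap H'$. Assume that some
$X\in\fq$ lies in no proper parabolic subalgebra of $\fg$ defined over
$F$. Then $\Hom_{H'}(\pi,\eta)\ne0$ for some irreducible, unitary,
supercuspidal representation $\pi$ of $G$.
\end{lemma}

\begin{proof}
Choose a $\theta$-stable lattice $\Lambda\subseteq\fg$ with
$B(X,[\Lambda,\Lambda])\subseteq2\fo$. For large $n$, the formula
$\chi(\exp Y)=\psi(\varpi^{-2n}B(X,Y))$ defines a character of
$K=\exp(\varpi^n\Lambda)$.

Let $P$ be a proper parabolic subgroup with unipotent radical $N_P$. If
$\chi$ is trivial on $K\cap N_P$, then $X$ lies in
$\operatorname{Lie}(P)+O(\varpi^n)$, uniformly in $P$. Flag varieties
are compact, so the union of the proper parabolic subalgebras is
closed. Hence, for large $n$, the character $\chi$ is non-trivial on
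$K\cap N_P$ for every $P$. It follows that all proper Jacquet modules
vanish for any representation generated by a $(K,\chi)$-eigenvector.

Define a function $\Phi$ on $G$, supported on $A_0H'K$, by
$\Phi(ahk)=\eta(h)\chi(k)$. To see that it is well defined for large
$n$, suppose that $ah=k$. Then $a\theta(a)^{-1}\in A_0\cap K=\{1\}$. So
$k\in K\cap G^\theta\subseteq H'$ and $a\in H'$, and we get
$\eta(h)=1=\chi(k)$.

The right translates of $\Phi$ span a cuspidal representation of
$G/A_0$. This group has compact center, so the representation is a
direct sum of irreducible, unitary, supercuspidal ones. On any summand,
evaluation at $1$ is a non-zero $(H',\eta)$-equivariant functional.
\end{proof}

\begin{lemma}\label{lemma: semisimple}
Let $G$ be connected. If $\fq$ contains a semisimple element $X$ such
that the derived group of $G_X$ is compact, then $G$ has an
irreducible, tempered, $H$-distinguished representation.
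\end{lemma}

\begin{proof}
The group $G_X$ has a unique maximal split torus $S$, which is central
in $G_X$ and stable under $\theta$. Let $M$ be the centralizer of $S$
in $G$. Then $G_X\subseteq M$, and $S$ is the split center of $M$. The
element $X$ lies in no proper parabolic subalgebra of
$\operatorname{Lie}(M)$. Otherwise it would lie in a Levi factor of one
and would centralize a larger split torus.

Let $S^+$ and $S^-$ be the maximal subtori of $S$ fixed and inverted by
$\theta$, and let $M_1$ be the centralizer of $S^-$ in $G$. A generic
cocharacter of $S^+$ defines a $\theta$-stable parabolic subgroup $P$
of $M_1$ with Levi subgroup $M$. Let $\fn$ be its nilradical. The map
$\ad X$ is an $(S\cap H)$-equivariant isomorphism from $\fn\cap\fh$ to
$\fn\cap\fq$. Therefore the quotient of modulus functions
\[
    \eta=\delta_{P\cap H}\,\delta_P^{-1/2},
\]
a character of $M\cap H$, is trivial on $S\cap H$.

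Lemma \ref{lemma: cuspidal} gives a unitary supercuspidal
representation $\sigma$ of $M$ and a non-zero
$\ell\in\Hom_{M\cap H}(\sigma,\eta)$. The integral
\[
    f\mapsto\int_{(P\cap H)\backslash(M_1\cap H)}\ell(f(h))\,dh
\]
is taken over a closed orbit in $P\backslash M_1$. It defines a
non-zero $(M_1\cap H)$-invariant functional on $\Ind_P^{M_1}\sigma$,
which is a finite direct sum of irreducible tempered representations.
Finally, a generic cocharacter of $S^-$ defines a parabolic subgroup of
$G$ with Levi subgroup $M_1$ that is opposite to its image under
$\theta$. The hereditary property completes the proof.
\end{proof}

\subsection{The pairs covered by Lemma \ref{lemma: semisimple}}
\label{subsec: most}
The involution is quasi-split for the following pairs:
\begin{itemize}
\item $GL_n$, with $H$ equal to $SO(V)$, $GL_{n/2}(E)$, or
$GL_k\times GL_l$ where $|k-l|\le1$;
\item $Sp(V)$, with $H$ equal to $GL_k$ or $U_k$;
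\item $SO(V)$, with $H=SO_k(E)$, or the pair \eqref{eq: grass} with
$d\le2$.
\end{itemize}
This means that $\fq$ contains a regular semisimple element of $\fg$.
Its centralizer is a torus, so Lemma \ref{lemma: semisimple} applies.

Consider next $(Sp_{4k},Sp_{2k}(E))$. Here $\fq$ is the space of
hermitian forms on $E^{2k}$. If $k=1$ and $X$ corresponds to a
non-degenerate form $h$, then $X^2\in F^\times$ and the derived group
of $G_X$ is $SU(h)$. This group is compact when $h$ is anisotropic. For
general $k$, take a direct sum of $k$ such elements, rescaled so that
no two have a common eigenvalue. Then $G_X$ is the product of the $k$
centralizers, and Lemma \ref{lemma: semisimple} applies.

Now let $H=U(W)$, where $W$ is a hermitian space over $E$ of dimension
$k\ge2$ with underlying quadratic space $V$. Here $\fq$ is the space of
alternating $E$-bilinear forms on $W$. If $W$ is a plane and $X\ne0$,
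then $X^2\in F^\times$ and the derived group of $G_X$ is $SU(W)$. More
generally, let $F'\ne E$ be a quadratic extension of $F$, and let $W$
be the transfer of a hermitian plane $W'$ for $F'E/F'$. Choose $X$ as
before over $F'$, rescaled so that $X^2$ generates $F'$. Then the
derived group of $G_X$ is $SU(W')$.

By taking direct sums, Lemma \ref{lemma: semisimple} applies whenever
$W$ is an orthogonal sum of anisotropic planes, transfers of
anisotropic planes, and at most one line. Recall that a hermitian space
is determined by its dimension and its discriminant modulo norms.
\begin{itemize}
\item If $k$ is odd, the line can be used to adjust the discriminant.
\item If $k\ge4$ is even, note that a sum of two anisotropic planes is
split, while the transfer of an anisotropic plane is not. The latter
holds because $t\in F'^\times$ is a norm from $F'E$ if and only if
$N_{F'/F}(t)$ is a norm from $E$. So both discriminants are obtained.
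\item If $k=2$, only the hyperbolic plane is left out. This is the pair
(e).
\end{itemize}

\subsection{Proof by induction for the pair \eqref{eq: grass}}
\label{sec: induction}
It remains to treat \eqref{eq: grass} when $d\ge3$ and
\eqref{eq: condition} holds. Lemma \ref{lemma: semisimple} is of no
direct use once $d\ge5$. We raise $d$ in steps of $4$ by passing twice
through the theta correspondence. A similar alternation of first
occurrences produces the unipotent cuspidal representations of finite
classical groups \cite{AM}.

Let $V$ be a quadratic space and let $\pi$ be an irreducible
representation of $O(V)$. Denote by $\Theta_k(\pi)$ its full theta lift
to $Sp_{2k}$, or to the metaplectic cover if $\dim V$ is odd. Let
$k(\pi)$ be the least $k$ with $\Theta_k(\pi)\ne0$. We use three known
facts.
\begin{enumerate}
\item[(T1)] The conservation relations \cite{SZ}. We have
\[
    k(\pi)+k(\pi\otimes\det)=\dim V.
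\]
For an irreducible representation of $Sp_{2k}$, or of its cover, the
dimensions of the first occurrences in the Witt towers $[V]$ and
$[V]+\delta$ add up to $4k+4$.
\item[(T2)] In either direction, the full lift of a supercuspidal
representation at its first occurrence is irreducible and
supercuspidal, and no later lift has a supercuspidal quotient
\cite{Kud}, \cite[Chapitre 3]{MVW}.
\item[(T3)] Let $V=U\perp U'$ with $\dim U=k$, and let
$\eta\in\{1,\det\}$. Let $\psi_U$ be the character of the Siegel
unipotent radical $N_k$ defined by the form on $U$. Then
\[
    \Hom_{O(U)\ltimes N_k}(\Theta_k(\pi),\eta\chi_V\otimes\psi_U)
    \simeq\Hom_{O(U)\times O(U')}(\pi,\eta\otimes1).
\]
Here $\chi_V$ is a character of $O(U)\subseteq GL_k$, or of its cover.
It depends on $V$ only through its discriminant and the parity of its
dimension.
\end{enumerate}
To see (T3), use the Schr\"odinger model $C_c^\infty(V^k)$. Its
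$(N_k,\psi_U)$-coinvariants are the compactly supported functions on
the set of isometric embeddings of $U$ in $V$. This set is
$O(V)/O(U')$ by Witt's theorem, and $O(U)$ acts by translation twisted
by $\chi_V$. The formula follows from Frobenius reciprocity and the
self-duality of $\pi$ \cite[Chapitre 4]{MVW}.

Let $U_1$ and $U_2$ be quadratic spaces with $\dim U_1<\dim U_2$, such
that $U_1\perp U_2$ is not a hyperbolic plane. We say that the pair
$(U_1,U_2)$ is \emph{cuspidal} if $O(U_1\perp U_2)$ has an irreducible
supercuspidal representation $\pi$ with
\[
    \Hom_{O(U_1)\times O(U_2)}(\pi,\det\otimes1)\ne0.
\]

\begin{lemma}\label{lemma: induction step}
Let $(U_1,U_2)$ be cuspidal, and let $U_3$ be the quadratic space with
\[
    \dim U_3=2\dim U_2-\dim U_1+4,\qquad [U_3]=[U_1]+\delta.
\]
Then $(U_2,U_3)$ is cuspidal.
\end{lemma}

\begin{proof}
The space $U_3$ exists, since the prescribed dimension is at least $4$
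and has the right parity. Let $V=U_1\perp U_2$ and $k=\dim U_2$. Let
$\pi$ be as in the definition and put $\pi_1=\pi\otimes\det$. Then
\begin{equation}\label{eq: twisted}
    \Hom_{O(U_2)\times O(U_1)}(\pi_1,\det\otimes1)\ne0.
\end{equation}
By (T3) we have $k(\pi)\le\dim U_1$ and $k(\pi_1)\le\dim U_2$. By (T1)
both are equalities.

It follows from (T2) that $\sigma=\Theta_k(\pi_1)$ is irreducible and
supercuspidal, and that $V$ is its first occurrence in the tower $[V]$.
The space $V'=U_2\perp U_3$ lies in the tower $[V]+\delta$ and has
dimension $4k+4-\dim V$. By (T1) it is the first occurrence of $\sigma$
in that tower. By (T2) the lift $\pi'$ of $\sigma$ to $O(V')$ is
irreducible and supercuspidal, and $\Theta_k(\pi')=\sigma$.

We have $\chi_{V'}=\chi_V$. Applying (T3) with $U=U_2$ to both $\pi'$
and $\pi_1$ therefore gives
\[
    \Hom_{O(U_2)\times O(U_3)}(\pi',\det\otimes1)\simeq
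    \Hom_{O(U_2)\times O(U_1)}(\pi_1,\det\otimes1).
\]
This is non-zero by \eqref{eq: twisted}.
\end{proof}

We now choose the pair from which the induction starts. There is an
anisotropic space $C$ of dimension $r$ with
\[
    \an(u_2-[C])=|\an(u_2)-r|.
\]
Indeed, take $C$ inside the anisotropic space of class $u_2$ if
$r\le\an(u_2)$, and containing that space otherwise. By
\eqref{eq: condition} and a comparison of parities, there are spaces of
dimension $x$
\[
    \langle\alpha_1,\dots,\alpha_x\rangle\ \text{ of class }u_1
    \qquad\text{and}\qquad
    \langle\alpha'_1,\dots,\alpha'_x\rangle\ \text{ of class }u_2-[C].
\]
Number the entries so that the plane
$\langle\alpha_i,\alpha'_i\rangle$ is hyperbolic exactly for $i\le t$.
Set
\[
    R=\langle\alpha_1,\dots,\alpha_t\rangle,\quad
    U_1=\langle\alpha_{t+1},\dots,\alpha_x\rangle,\quad
    U_2=\langle\alpha'_{t+1},\dots,\alpha'_x\rangle\perp C.
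\]

The pair $(U_1,U_2)$ is cuspidal. To see this, let $X$ vanish on $C$
and act on each plane $\langle\alpha_i,\alpha'_i\rangle$, $i>t$, by a
non-zero element of its orthogonal Lie algebra. Rescale these elements
so that no two have a common eigenvalue. Then $X$ lies in the space
$\fq$ of the pair $(U_1,U_2)$. Its centralizer is compact, because $C$
and the planes are anisotropic. Hence Lemma \ref{lemma: cuspidal}
applies to $O(U_1\perp U_2)$ with $\eta=\det\otimes1$.

Apply Lemma \ref{lemma: induction step} $s$ times, and call the
resulting cuspidal pair $(V_1',V_2')$. Each step increases the
difference of the dimensions by $4$. Using \eqref{eq: x} we get
\[
    \dim V_2'-\dim V_1'=r+4s=d,\qquad
    \dim V_1'=x-t+\sum_{i=0}^{s-1}(r+4i)=n_1-t.
\]
On Witt classes each step is the map $(u,u')\mapsto(u',u+\delta)$. Its
$s$-th iterate sends $(u_1,u_2)$ to $([V_1],[V_2])$, by the definition
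of $u_1$ and $u_2$. Since $[U_1]=u_1-[R]$ and $[U_2]=u_2+[R]$, it
follows that
\[
    V_1\simeq V_1'\perp R',\qquad V_2\simeq V_2'\perp(-R'),
    \qquad\text{where }R'=(-1)^sR.
\]

Let $V'=V_1'\perp V_2'$, and let $\pi'$ be a supercuspidal
representation of $O(V')$ given by the cuspidality of $(V_1',V_2')$. If
$t=0$, then an irreducible summand of $\pi'|_{SO(V')}$ is supercuspidal
and $H$-distinguished.

In general, $R'\perp(-R')$ is a sum of $t$ hyperbolic planes, and
$\theta$ interchanges the two isotropic lines in each of them. Hence
$M=(F^\times)^t\times SO(V')$ is the Levi subgroup of a parabolic
subgroup opposite to its image under $\theta$. The group $M\cap H$
consists of the elements $(\varepsilon_1,\dots,\varepsilon_t;g_1,g_2)$
with
\[
    \varepsilon_i=\pm1,\qquad g_i\in O(V_i'),\qquad
    \det g_1=\det g_2=\varepsilon_1\cdots\varepsilon_t.
\]
Let $\omega$ be a unitary character of $F^\times$ with $\omega(-1)=-1$.
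Then $\omega^{\otimes t}\otimes\pi'|_{SO(V')}$ is
$(M\cap H)$-distinguished. The hereditary property yields an
irreducible, tempered, $H$-distinguished representation of $G$.
Together with \S\ref{subsec: most}, this proves Proposition
\ref{prop: existence}.

\subsection{Conclusion}
Theorem \ref{thm: general} follows from Proposition
\ref{prop: coefficient}, as shown in \S\ref{subsec: prop to thm}. In
Theorem \ref{thm: classical}, (1) implies (2) by Theorem
\ref{thm: general}, (2) implies (3) by Proposition
\ref{prop: explicit}, and (3) implies (1) by Proposition
\ref{prop: existence}.

For Corollary \ref{cor: threshold}, it remains to arrange that $t=0$ in
\S\ref{sec: induction} when $x=0$ or $x\ge5$. This is automatic for
$x=0$. If $x\ge5$, the space of class $u_2-[C]$ is isotropic. It can
therefore be diagonalized as
\[
    \langle\alpha'_1,\dots,\alpha'_{x-2},\beta,-\beta\rangle,
\]
with $\beta\in F^\times$ arbitrary. A form of dimension at least $3$
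represents at least two square classes. So we may diagonalize the space
of class $u_1$ successively in such a way that
$-\alpha_i\alpha_i'$ is a non-square for $i\le x-2$. There are at least
four square classes in $F$, so we may then choose $\beta$ such that
$-\alpha_{x-1}\beta$ and $\alpha_x\beta$ are non-squares. All $x$
planes are now anisotropic, that is, $t=0$.

\end{document}
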